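# Link condensation in correlation networks singles out the critical Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correlation networks of the two-dimensional Ising model are reported to resemble functional brain networks only at the critical temperature $T_c$. The evidence is numerical, and finite time series are known to produce similar networks by chance. Here the distinction is proved for arbitrarily long recordings. At every $T\neq T_c$ the network has the subgraph statistics of a random graph, and almost all nodes have the same degree to leading order. At $T_c$ there are arbitrarily long recordings, and suitable thresholds, for which an arbitrarily small fraction of the nodes touches almost all links. The same holds for any binary signal of a reversible process whose autocorrelation decays as a power slower than $t^{-1/2}$. At moderate mean degree, the clustering coefficient tends to $1-3\sqrt3/4\pi$ at $T_c$ and to zero elsewhere.

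## I. INTRODUCTION

A functional brain network joins two sites when their signals are strongly correlated. Such networks have high clustering and a broad degree distribution [1]. Fraiman, Balenzuela, Foss and Chialvo [2] applied this construction to a $200\times200$ Ising lattice, recorded for 2000 sweeps at three temperatures. They found the brain-like features only near $T_c$.

Later work can be summarized as follows:

1. In simulations, the critical network is robust against lattice defects [3], and threshold scans track the distance to criticality [4].
2. Finite or autocorrelated series give clustered or heterogeneous networks without any phase transition [5–7]. The closest study is that of Bialonski, Wendler and Lehnertz [5]. They found numerically that high-degree nodes have a chance excess of low-frequency power, and that the excess clustering of their series disappears for long recordings.
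3. There are limit theorems for hubs and subgraph counts when the samples are independent in time [8].

We know of no proof that the features seen in [2] survive long recordings at $T_c$, or that they disappear at all other temperatures. One obstacle is that the critical dynamics is not exactly solved. This paper proves both statements for the degree heterogeneity and for the clustering, without a scaling hypothesis or a Gaussian approximation of the critical signal.

Section II defines the model and the networks. Section III contains the theorems and their proofs. Section IV discusses their meaning and limits.

## II. MODEL AND METHODS

### A. The Ising model

We consider the nearest-neighbor ferromagnet on $\mathbb Z^2$ at temperature $T>0$, under continuous-time Metropolis or heat-bath dynamics [9]. The system is in equilibrium, in the plus phase if $T<T_c$, with magnetization $m$. The spin at site $i$ is $X_i(t)=\pm1$, and its autocorrelation is
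$$\Gamma(t)=\mathrm{Cov}(X_0(0),X_0(t)).$$
By reversibility, $\Gamma$ is a mixture of decaying exponentials. The letters $c,C$ denote positive constants that may change from line to line.

We use three known facts.

(i) In a square of radius $R\ge2$ with plus boundary, the spectral gap is at least $R^{-C}$. See [10] for $T>T_c$, [11] for $T=T_c$ and [12] for $T<T_c$. The two dynamics have comparable rates, and hence comparable gaps.

(ii) The magnetization at the center of that square exceeds $m$ by at most $Ce^{-cR}$ if $T\ne T_c$ [13], and by at most $CR^{-1/8}$ at $T_c$ [14].

(iii) At $T_c$, the equal-time correlation satisfies $G(x)\sim A_0|x|^{-1/4}$, uniformly in direction [14].

### B. Correlation networks

We record the $N$ sites of a square during a window $[0,\tau]$. Let $r(X_i,X_j)$ be the Pearson coefficient of two records, set to zero if either is constant. Given $\rho>0$, the positive network links pairs with $r\ge\rho$ and the negative network links pairs with $r\le-\rho$. Formulas are written for the positive case.

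For independent copies $X,Y$ of a single-site record, put
$$d(X)=\mathbb P\big(r(X,Y)\ge\rho\mid X\big),\qquad p=\mathbb E\,d(X).$$
As shown below, when $N\to\infty$ the link density is $p$ and the normalized degree $k_i/\langle k\rangle$ is $d(X_i)/p$.

A node is an *$\varepsilon$-hub* if $d>p/\varepsilon$. Such nodes form a fraction at most $\varepsilon$ of the network. We write $f_\varepsilon(\tau,\rho)$ for the fraction of links that touch an $\varepsilon$-hub, that is, the probability that $X$ or $Y$ is one, given $r(X,Y)\ge\rho$.

### C. Local approximation

Give each site "up" and "down" proposals at rate one each, shared by all initial and boundary conditions. This coupling preserves order [9].

Let $X_i^+(t)$ be the spin obtained by starting from all plus at time $t-g$, in the square of radius $R$ around $i$ with plus boundary. Then $X_i^+\ge X_i$. By (i), its mean exceeds the equilibrium mean in that square by at most $\exp(CR^2-gR^{-C})$. Taking $R$ to be a small power of $g$, fact (ii) gives
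$$\mathbb P\big(X_i^+(t)\ne X_i(t)\big)\le e(g),\qquad e(g)=\begin{cases}C\exp(-g^c),&T\ne T_c,\\ Cg^{-c},&T=T_c.\end{cases}\tag{1}$$
The field $X^+$ has dependence range $g$ in time. Therefore $\Gamma(t)\le Ce(t/2)$.

If the same square is started once, at time $-g$, the resulting record lies between $X_i$ and $X_i^+$. A disagreement with $X_i$ lasts at least until the next proposal at $i$. So the two agree on all of $[0,\tau]$ except with probability $C\tau e(g)$.

Call two sites *far* if their sup-distance exceeds $2g$, and *near* otherwise. We have shown that any fixed number of mutually far records are within total variation distance $C\tau e(g)$ of independent copies. Expanding the square gives
$$\mathbb E\big(k_i/N-d(X_i)\big)^2\le C\big(g^2/N+\tau e(g)\big).\tag{2}$$
The same computation applies to the average of any bounded function of a fixed number of records. This justifies the limit in Sec. II B. It also shows that $N$ polynomial in $\tau$ achieves any polynomial accuracy.

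## III. RESULTS

The main finding combines Theorems 1 and 3 below. For both signs of the network and every $0<\varepsilon<1$,
$$\limsup_{\tau\to\infty}\ \sup_{\rho:\ p\ge1/\tau} f_\varepsilon(\tau,\rho)=\begin{cases}1,&T=T_c,\\0,&T\ne T_c.\end{cases}\tag{3}$$

### A. Networks away from the critical point

**Theorem 1.** *Let $T\neq T_c$ and $\kappa>0$. Place independent records on the vertices of a fixed graph with $l$ edges. As $\tau\to\infty$, the probability that all its edges are links is $(1+o(1))p^l$, uniformly over thresholds with $p\ge\tau^{-\kappa}$. These thresholds satisfy $\rho\le C\sqrt{\ln\tau/\tau}$. Both statements hold for either sign.*

Stars give $\langle k^l\rangle/\langle k\rangle^l\to1$ for every $l$, and hence the second line of (3). Triangles show that the clustering is asymptotic to $p$.

*Proof.* Call a probability negligible if it is smaller than every power of $1/\tau$. Take $g=\tau^{0.01}$, and put $Z_a=X_a^+-\mathbb EX_a^+$ at each vertex $a$.

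Outside a negligible event, $\int_0^\tau|X_a^+-X_a|\le1$ by (1). Also $|\tau^{-1}\int_0^\tau Z_a|\le\tau^{-0.49}$, by Hoeffding's inequality on alternate blocks of length $g$. The empirical variances are then $1-m^2+O(\tau^{-0.49})$, and the empirical covariances are $\tau^{-1}\int Z_aZ_b+O(\tau^{-0.98})$.

Cut the window into blocks of length $\tau^{0.2}$, separated by gaps of length $g$. Let $S_{ab}$ be $\tau^{-1/2}$ times the integral of $Z_aZ_b$ over the blocks. Outside a negligible event, Hoeffding's inequality bounds the integral over the gaps by $\tau^{0.42}$, and $|S_{ab}|$ by $\tau^{0.1}$. Thus
$$(1-m^2)\sqrt\tau\,r(X_a,X_b)=S_{ab}+O(\tau^{-0.08}).$$

The vector $S$ is a sum of independent centered vectors of norm $O(\tau^{-0.3})$. Its components are uncorrelated. By (1), their common variance $v_\tau$ tends to $2\int_0^\infty\Gamma^2\in(0,\infty)$.

Zaitsev's theorem [15] compares such a sum with the Gaussian vector of equal covariance. If the summands are bounded by $b$, the probability of a Borel set under either law is at most that of its $\lambda$-neighborhood under the other, plus $Ce^{-c\lambda/b}$. The constants depend only on the dimension.

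Take $\lambda=\tau^{-0.1}$. Up to a negligible error, the required probability lies between the two numbers
$$\bar\Phi(u\pm C\tau^{-0.08})^l,\qquad u=(1-m^2)\rho\sqrt{\tau/v_\tau},\tag{4}$$
where $\bar\Phi$ is the Gaussian tail. For $l=1$, the condition $p\ge\tau^{-\kappa}$ forces $u=O(\sqrt{\ln\tau})$. Both numbers are then $(1+o(1))\bar\Phi(u)^l$. The negative sign is treated identically. ∎

### B. Clustering at moderate mean degree

We now keep $N$ finite and tune the threshold to a given mean degree, as in [2]. Let $\mathcal C$ be the fraction of two-link paths whose ends are linked.

**Theorem 2.** *Let $N\sim\tau^\kappa$ with $\kappa>0$, and let $\lambda>0$ be small enough. Choose the positive network so that $\tau^\lambda\le\langle k\rangle\le2\tau^\lambda$. As $\tau\to\infty$, $\mathcal C$ tends in probability to $1-3\sqrt3/(4\pi)\approx0.587$ at $T_c$, and to $0$ at every other temperature.*

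For comparison, [2] reports a clustering of $0.516$ near $T_c$ and about $0.06$ away from it.

*Proof.* At $T_c$, take $g=\sqrt\tau$ and define $X^-\le X$ using minus conditions. Then
$$|X_iX_j-X_i^+X_j^+|\le(X_i^+-X_i^-)+(X_j^+-X_j^-).$$
Apply Hoeffding's inequality to the time averages of $X_i^\pm$ and $X_i^+X_j^+$. Together with (1) and a union bound, it gives, with probability tending to one,
$$\max_{i,j}|r(X_i,X_j)-G(i-j)|\le\tau^{-c_1}.$$

By (iii), when $\tau^{-c_1}\ll\rho\ll1$ the network lies between two disc graphs of radii $(1\pm o(1))(A_0/\rho)^4$. If $\lambda<\min(8c_1,\kappa)$, the prescribed degree falls in this range and boundary effects vanish. So $\mathcal C$ tends to the probability that two uniform points of the unit disc are within distance one. This is $1-3\sqrt3/(4\pi)$ [16].

For $T\ne T_c$, take $g=\tau^{\lambda/10}$. Use (4) to choose $\rho_0$ with $p\sim4\tau^\lambda/N$. The number of far links at $\rho_0$ has mean $(1+o(1))N^2p/2$.

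Its variance is $O(N^3g^2p^2+N^2g^4p)$. The first term counts pairs of links with exactly one near pair of endpoints, and uses $\mathbb Ed^2\sim p^2$. The second counts those with more. By Chebyshev's inequality, the mean degree at $\rho_0$ exceeds $2\tau^\lambda$ with high probability, so the chosen threshold is above $\rho_0$.

There are therefore $O(N^3p^3)=O(\tau^{3\lambda})$ triangles with three far sides, in probability. At most $Cg^2N\langle k\rangle$ triangles have a near side. By convexity there are at least $N\langle k\rangle(\langle k\rangle-1)/2$ two-link paths. Hence $\mathcal C=O(\tau^\lambda/N+g^2\tau^{-\lambda})\to0$. ∎

### C. Degree distribution at the critical point

**Theorem 3.** *Let $\sigma_t$ be a stationary reversible Markov process with càdlàg paths in a Polish space. Let $X(t)=s(\sigma_t)=\pm1$ have mean zero, and suppose that*
$$ct^{-\gamma}\le\Gamma(t)\le Ct^{-\gamma'}\quad(t\ge1),\qquad 0<\gamma'\le\gamma<\tfrac12.$$
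*Fix $\kappa>5\gamma$. There are constants $A,c_*>0$ such that, for every $\varepsilon>0$ and every sufficiently large $\tau_0$, some window $\tau\in[\tau_0,\tau_0^A]$ and some threshold $\rho\ge c_*\tau^{-\gamma}$ satisfy*
$$p\ge\tau^{-\kappa},\qquad f_\varepsilon(\tau,\rho)\ge1-\varepsilon.$$
*This applies to both networks of the critical Ising model, with $\gamma=1/7$ and $\kappa=1$.*

In these networks, for every $u>0$,
$$\langle k^{1+u}\rangle/\langle k\rangle^{1+u}\ge\tfrac12(1-\varepsilon)\,\varepsilon^{-u}.$$
All normalized moments above the first are therefore unbounded. In particular, no power-law density with exponent larger than $2$ bounds the tails of $k/\langle k\rangle$ uniformly. The anticorrelations involved have size at least $c_*\tau^{-1/7}$, against $\sqrt{\ln\tau/\tau}$ away from $T_c$.

We first verify the hypothesis for the Ising model. The upper bound follows from (1). The lower bound is the classical variational argument for critical slowing down [17].

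Let $M$ be the total spin in a square of side $R$. Its variance is at least $cR^{15/4}$ by (iii), and its Dirichlet form is at most $2R^2$. Jensen's inequality for the spectral measure gives
$$\mathbb E\,M(0)M(t)\ge cR^{15/4}\exp(-CtR^{-7/4}).$$
With $P_t$ the semigroup, the left side equals $\|P_{t/2}M\|_2^2\le R^4\Gamma(t)$. The choice $R=\lceil t^{4/7}\rceil$ yields $\Gamma(t)\ge ct^{-1/7}$. Spin-flip symmetry transfers the conclusion to the negative network.

### D. Why the links condense

This section proves Theorem 3. A link between independent records is a rare event. The least costly way to produce it is nearly Markov and reversible, a principle familiar from large deviation theory [18]. We show that such a pair cannot be correlated if each member, seen alone, remains typical. Links must therefore use atypical nodes.

**Choice of units.** All window and block lengths below are integer powers of two. Put
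$$a(t)=\Big\|t^{-1}\int_0^tX\Big\|_4 .$$
This is nonincreasing along powers of two. It satisfies $\Gamma(t)\le a(t)^2$ and $a(t)^4\le(2/t)\int_0^t\Gamma$. Hence $ct^{-\gamma/2}\le a(t)\le Ct^{-2\delta}$ for $t\ge1$, where $\delta=\gamma'/8$.

Fix $b\in(\gamma/2,1/4)$. Given $\tau_0$, let $t'$ be the first scale with $a(t')t'^b>\tau_0^b$. Let $t$ maximize $a(t)t^\delta$ over $t\ge t'$. The power bounds give $\tau_0\le t\le\tau_0^{A-1}$ for a fixed $A$. Since $\delta<b$, the scale $t$ also maximizes $a(u)u^b$ over $u\le t$. Thus $\alpha(h)=a(ht)/a(t)$ satisfies
$$\alpha(h)\le h^{-b}\ \ (h\le1),\qquad\alpha(1)=1,\qquad\alpha(h)\le h^{-\delta}\ \ (h\ge1).\tag{5}$$
From now on time is measured in units of $t$. We write $a=a(t)$, $\xi=X/a$ and $\eta=Y/a$. All estimates are uniform in $t$.

**Two copies.** Let $\mathbb P$ be the law of two independent copies $(\sigma,\sigma')$ on $[0,n]$, $n\ge1$. Let $O_0$ be the time average of $\xi\eta$. Let $O_h$ be the same average after each signal is replaced by its means over consecutive blocks of length $h$. The empirical covariance is $a^2(O_0-O_n)$. When it is positive, $r$ is at least as large.

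Write $\mathrm{KL}$ for relative entropy, and fix $H,K\ge1$. Call a law $Q$ on pairs *tame* if

- $\mathrm{KL}(Q|\mathbb P)\le Hn$, and
- the law of each copy under $Q$ is at most $K$ times its equilibrium law.

Constants in the three lemmas may depend on $H$ and $K$. Norms refer to equilibrium unless marked otherwise. Cauchy–Schwarz and the bound of squared Hellinger distance by entropy give
$$|\nu(\varphi)-\nu'(\varphi)|^2\le2\,\mathrm{KL}(\nu|\nu')\,\big[\nu(\varphi^2)+\nu'(\varphi^2)\big].\tag{6}$$

**Lemma 1 (fast fluctuations contribute little).** *For tame $Q$ and $h\le1$,*
$$E_Q|O_0-O_h|\le C\sqrt{KH}\,h^{1/2-2b},$$
*with $C$ depending only on $b$. It suffices that the domination by $K$ hold on each block of length $h$.*

*Proof.* There are $B=n/h$ blocks. Let $D_i(\xi)$ be half the difference between the means of $\xi$ on the two halves of block $i$. Then
$$O_{h/2}-O_h=B^{-1}\sum_iD_i(\xi)D_i(\eta),\qquad\|D_i\|_4\le\alpha(h/2).$$

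We use a forward–backward martingale decomposition [19]. Put
$$\psi=-(1+P_h)^{-1}\,\mathbb E[D_0\mid\sigma_0].$$
The operator $(1-P_h)/2$ has norm at most $1/2$ on $L^2$ and at most $1$ on $L^\infty$, hence at most $2^{-1/2}$ on $L^4$. A Neumann series gives $\|\psi\|_4\le C\alpha(h/2)$. Define
$$D_i^\pm=D_i(\eta)\pm\big[\psi(\sigma'_{ih})+\psi(\sigma'_{(i+1)h})\big].$$
Under $\mathbb P$, the $D_i^+$ are martingale differences. Since $D_i$ is odd under time reversal, the $D_i^-$ are backward martingale differences. Their average is $D_i(\eta)$, so by time reversal it suffices to treat $D^+$.

Let $\mathcal G_i$ contain all of $\sigma$, and $\sigma'$ up to time $ih$. Put $v_i=\mathbb E[(D_i^+)^2\mid\sigma'_{ih}]$. Cauchy–Schwarz and domination give
$$\sum_iE_Q\Big[D_i(\xi)^2\big((D_i^+)^2+v_i\big)\Big]\le CKB\,\alpha(h/2)^4=:\Sigma.$$

Split $\sum_iD_i(\xi)D_i^+$ into its martingale and drift parts under $Q$. The martingale has $L^2(Q)$ norm at most $\sqrt\Sigma$. The expected conditional entropies of the blocks of $\sigma'$ given $\mathcal G_i$ sum to at most $Hn$. By (6), the drift therefore has $L^1(Q)$ norm at most $\sqrt{2Hn\Sigma}$.

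Dividing by $B$ gives $E_Q|O_{h/2}-O_h|\le C\sqrt{KHh}\,\alpha(h/2)^2$. Sum over $h,h/2,\dots$, using (5) and $b<1/4$. ∎

**A reversible Markov approximation.** Fix $h\le1$. Let $z_i$ be the pair state at time $ih$. Let $\omega_i$ be the pair path from $z_i$ to $z_{i+1}$, and $\omega_i^*$ its time reversal. Let $\mathcal F_i$ and $\mathcal F_i^*$ be the past and the future of the pair at time $ih$.

Let $q$ be the average of the $2B$ laws of $\omega_i$ and $\omega_i^*$ under $Q$. It is invariant under reversal, so its two endpoints have the same law $\pi$. Write
$$q(d\omega)=\pi(dz)\,\mathcal R(z,d\omega).$$
Define the *defect* $\Delta_h(Q)$ as the average of the $2B$ numbers
$$E_Q\,\mathrm{KL}\big(Q(\omega_i\in\cdot\,|\mathcal F_i)\,\big|\,\mathcal R(z_i,\cdot)\big),\qquad E_Q\,\mathrm{KL}\big(Q(\omega_i^*\in\cdot\,|\mathcal F^*_{i+1})\,\big|\,\mathcal R(z_{i+1},\cdot)\big).$$
Let $I$ be the $\pi$-mean entropy of $\mathcal R$ relative to the equilibrium kernel. Applying the chain rule forward and backward in time, and averaging, gives
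$$B\,\big(I+\Delta_h(Q)\big)\le\mathrm{KL}(Q|\mathbb P).\tag{7}$$

**Lemma 2 (a small defect forbids correlation).** *For every $\beta>0$ there is $h\le1$ such that any sequence of tame laws with $n\to\infty$ and $\Delta_h\to0$ has $\limsup E_QO_0\le\beta$.*

*Proof. Step 1: neither copy helps to predict the other.* Fix $h$. Let $\varphi$ be a function of one copy's path on a block. Suppose that it has bounded $L^4$ norm and zero equilibrium mean given the initial state. We claim that
$$B^{-1}\sum_iE_Q\big(E_Q[\varphi(\omega_i)|\mathcal F_i]\big)^2\to0.\tag{8}$$

Put $\mu(z)=\int\varphi\,d\mathcal R(z,\cdot)$. By (6), both $E_Q[\varphi(\omega_i)|\mathcal F_i]$ and $E_Q[\varphi(\omega_{i-1}^*)|\mathcal F_i^*]$ differ from $\mu(z_i)$ by $O(\sqrt{\Delta_h})$ in $L^1(Q)$, on average over $i$. Their averaged fourth moments are bounded by domination. The differences therefore also tend to zero in averaged $L^2(Q)$.

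Conditioning first on the past and then on the future gives, on average over $i$,
$$E_Q[\varphi(\omega_{i-1}^*)\varphi(\omega_i)]=E_Q[\varphi(\omega_{i-1}^*)\mu(z_i)]+o(1)=E_Q\,\mu(z_i)^2+o(1).$$
Now $\sum_i\varphi(\omega_{i-1}^*)\varphi(\omega_i)$ depends on one copy only. In equilibrium it is a martingale with $L^2$ norm $O(\sqrt B)$. By domination, the averaged left side is $O(B^{-1/2})$. This proves (8).

*Step 2: expansion of the overlap.* By Lemma 1, choose $h_1\le1$ with $E_Q|O_0-O_{h_1}|\le\beta/4$. Choose $U\ge1$ with $K\alpha(U)^2\le\beta/4$. Let $h\le h_1$.

Consider a block $[u,u+h_1]$ with $u\ge U+1$. The other blocks contribute $o(1)$ to $E_QO_{h_1}$. Let $M_j$ be the equilibrium conditional expectation of the mean of $\xi$ on this block, given the past at time $u-U+jh$, for $0\le j\le(U+h_1)/h$.

The increment $\varphi_j=M_{j+1}-M_j$ is a function of a single $h$-block, of the kind used in Step 1. That function does not depend on $u$. With primes denoting the second copy, the product of the two block means is
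$$M_0M_0'+\sum_j\big(M_j'\varphi_j+M_j\varphi_j'\big)+\Psi,\qquad\Psi=\sum_j\varphi_j\varphi_j'.$$
Since $\|M_0\|_2\le\alpha(U)$, we have $E_Q|M_0M_0'|\le\beta/4$. By (8), the mean of the middle sum tends to zero on average over $u$. It remains to choose $h$ so that $E_Q|\Psi|\le\beta/2$ on average over $u$.

*Step 3: simultaneous increments.* Let $\mathbb P'$ start the pair from its $Q$-distribution at time $u-U-1$, and then run the two copies independently. Under $\mathbb P'$ the terms of $\Psi$ are martingale differences. Let $w_j$ be the equilibrium mean of $\varphi_j^2$ given the initial state of its block. Independence and domination give
$$\mathbb E'\Psi^2\le K\sum_j\|P_{1+jh}w_j\|_2^2\le K\sum_j\|P_1w_j\|_2^2.$$
The spectral theorem, followed by Jensen's inequality, gives
$$\|P_1w_j\|_2\le h\Big\|\sum_{0\le i<1/h}P_{ih}w_j\Big\|_2\le h\Big\|\sum_{0\le i<1/h}\varphi_j(\omega_i)\Big\|_4^2.\tag{9}$$

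On the block $[0,h]$ we have explicitly
$$\varphi_j=c_j\int_0^h\xi+\chi_{j+1}(\sigma_h)-\chi_j(\sigma_0),\qquad c_j\in\{0,1/h_1\}.$$
Here $\chi_j=(ah_1)^{-1}\int P_vs\,dv$, the integral being over $v\in[U-jh,\,U+h_1-jh]\cap[0,\infty)$. An interval of length $h$ contributes at most $h\alpha(h)/h_1$ to its $L^4$ norm. Hence
$$\|\chi_j\|_4\le\alpha(h),\qquad\|\chi_{j+1}-\chi_j\|_4\le2h\alpha(h)/h_1.$$
After telescoping, the last sum in (9) has norm at most $5\alpha(h)/h_1$. Therefore $\mathbb E'\Psi^2\le C(U,h_1)\,h^{1-4b}$.

By the chain rule, the entropy of $Q$ relative to $\mathbb P'$ on $[u-U-1,u+h_1]$ is at most $2(U+2)H$ on average over $u$, for large $n$. For any event $E$,
$$Q(E)\le\frac{\mathrm{KL}(Q|\mathbb P')+\ln2}{\ln(1/\mathbb P'(E))}.$$
So the average of $Q(|\Psi|>\beta/4)$ tends to zero as $h\to0$, uniformly in $Q$.

Finally, $\Psi^2\le(\sum\varphi_j^2)(\sum\varphi_j'^2)$. Burkholder's inequality and domination give $E_Q\Psi^2\le CK\alpha(h_1)^4$, independently of $h$. A small enough $h$ thus has the required property. ∎

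**Lemma 3 (a defect can be exploited).** *Fix $h\le1$ and $\theta,\beta>0$. There is $M$ such that, for $n$ large enough and then $n'$ large enough, every tame $Q$ on $[0,n]$ satisfies*
$$\frac1{n'}\ln\mathbb E\,e^{\theta n'V}\ \ge\ \theta E_QO_0-\frac{\mathrm{KL}(Q|\mathbb P)}n+\frac{\Delta_h(Q)}h-\beta.\tag{10}$$
*Here $V=\min(r_+/a^2,M)$ is computed on the window $[0,n']$, and $r_+=\max(r,0)$.*

*Proof.* Let $Q'$ start from $\pi$ and concatenate $B'=n'/h$ blocks drawn from $\mathcal R$. Each block has law $q$. So $E_{Q'}O_0=E_QO_0$, and the domination by $K$ holds on each block. Convexity bounds the initial entropy by $Hn$, and (7) gives
$$\frac{\mathrm{KL}(Q'|\mathbb P)}{n'}\le\frac{Hn}{n'}+\frac{\mathrm{KL}(Q|\mathbb P)}n-\frac{\Delta_h}h.\tag{11}$$
The entropy inequality states that $\ln\mathbb Ee^{\theta n'V}\ge\theta n'E_{Q'}V-\mathrm{KL}(Q'|\mathbb P)$. Moreover,
$$V\ge O_0-(O_0-M)_+-|O_{n'}|.$$
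It remains to show that the last two terms have small $Q'$-mean.

For $h'\le h$, Lemma 1 applies to $Q'$ with $2H$ in place of $H$. It gives
$$E_{Q'}(O_0-M)_+\le Ch'^{\,1/2-2b}+K\alpha(h')^4/M.$$
Choose $h'$ small and then $M$ large.

For $O_{n'}$, let $\xi_i$ be the mean of $\xi$ on block $i$, and let $\bar\xi$ be its mean on $[0,n']$. Put $\mu(z)=E_q[\xi_0|z_0=z]$, so that $\|\mu\|_{L^2(\pi)}^2\le K\alpha(h)^2$. The transition operator $\Pi$ of the chain $(z_i)$ under $Q'$ is self-adjoint in $L^2(\pi)$. Reversal symmetry gives $E_{Q'}\xi_0\xi_j=\langle\mu,\Pi^{j-1}\mu\rangle_\pi$ for $j\ge1$. Thus
$$E_{Q'}\bar\xi^2=\frac{E_q\xi_0^2}{B'}+\langle\mu,\zeta\rangle_\pi,\qquad\zeta=W(\Pi)\mu,\qquad W(x)=\frac2{B'^2}\sum_{j=1}^{B'-1}(B'-j)x^{j-1}.$$
On $[-1,1]$ we have $|W|\le1$ and $|(1-x)W(x)|\le4/B'$. Hence $\|\zeta\|^2_{L^2(\pi)}\le K\alpha(h)^2$ and
$$E_q\big(\zeta(z_1)-\zeta(z_0)\big)^2\le8K\alpha(h)^2/B'.$$

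Now return to $Q$. By the definition of $q$,
$$\langle\mu,\zeta\rangle_\pi=B^{-1}\sum_iE_Q\Big[\xi_i\,\tfrac12\big(\zeta(z_i)+\zeta(z_{i+1})\big)\Big].$$
For fixed $n$ and $n'\to\infty$, the increment bound shows that all the $\zeta(z_i)$ agree up to $o(1)$ in $L^2(Q)$. We may therefore replace the factor multiplying $\xi_i$ by its average over $i$.

Domination on the whole window $[0,n]$ then bounds the expression by $K\alpha(n)\alpha(h)+o(1)$. The same holds for $\eta$. Consequently $E_{Q'}|O_{n'}|\le K\alpha(h)n^{-\delta}+o(1)$, which is small for large $n$. ∎

**Proof of Theorem 3.** Write thresholds as $\rho=xa^2$, and put $S=\ln(1/p)$.

*Step 1: thresholds of order $a^2$ are attained.* Choose $J$ with $2^{-\delta J}\le1/2$. The mean of $\xi$ on $[0,1]$ equals its mean on $[0,2^J]$ plus the half-differences $D$ of the intervals $[0,2],\dots,[0,2^J]$. By (5), one of these intervals, of length $\ell$, has $\|D\|_4\ge1/(2J)$.

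Put $y_0=1/(4J)$. Decompose $\mathbb ED^4$ over the levels $2^iy_0$, and note that $D$ has a symmetric law by time reversal. This gives a level $y\in[y_0,1/a]$ with $\mathbb P(D\ge y)\ge cy^{-5}$.

By reversibility and Cauchy–Schwarz, an event on $[0,u]$ and its mirror image on $[u,2u]$ occur together with at least the square of its probability. This is reflection positivity [20]. Iterating, we obtain for each $n\ge\ell$ a one-copy event $E$ on $[0,n]$ with
$$\mathbb P(E)\ge(cy^{-5})^{n/\ell}.$$
On $E$, the half-difference of every $\ell$-block has a prescribed sign and size at least $y$.

Given that both copies lie in $E$, the mean of $O_0-O_n$ is the variance over time of $\mathbb E[\xi(u)|E]$. By Bessel's inequality this is at least $y^2$. Therefore
$$\mathbb E\big[O_0-O_n\,;\ O_0-O_n\ge y^2/2\big]\ge y^2\,\mathbb P(E)^2/2.$$
We have $|O_0-O_n|\le a^{-2}$. Since centering is an orthogonal projection, (5) also gives
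$$\mathbb E(O_0-O_n)^2\le\frac2n\int_0^n\frac{\Gamma(ut)^2}{a^4}\,du\le C.$$
At $x=y^2/2$, these two bounds yield
$$p\ge\tfrac12a^2y^2\,\mathbb P(E)^2\qquad\text{and}\qquad p\ge cy^4\,\mathbb P(E)^4.\tag{12}$$

Set $x_0=y_0^2/8$. Choose $c_*$ so that $x\ge x_0$ implies $\rho\ge c_*\tau^{-\gamma}$ for every window $\tau=nt$.

*Step 2: the contrary assumption.* Suppose the theorem fails for some $\varepsilon$ along a sequence $\tau_0\to\infty$. Limits in $t$ are taken along the corresponding scales. For each fixed $n$ and all large $t$, every $x\ge x_0$ with $p\ge(nt)^{-\kappa}$ has $f_\varepsilon<1-\varepsilon$.

For such an $x$, let $Q$ be $\mathbb P$ conditioned on a link between two non-hubs. This event has probability at least $\varepsilon p$, so
$$\mathrm{KL}(Q|\mathbb P)\le S+\ln(1/\varepsilon).$$
Each marginal density is at most $(p/\varepsilon)/(\varepsilon p)=\varepsilon^{-2}=:K$.

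Under $Q$ the empirical covariance is at least $\rho(1-\bar X^2-\bar Y^2)$, where bars denote window means. Hence
$$E_QO_0\ge x(1-2Ka^2)-Kn^{-2\delta}.\tag{13}$$
Combine this with Lemma 1 at $h=1$ and with $E_Q|O_1|\le K$. We get
$$x\le C\big(1+\sqrt{S/n}\big),\tag{14}$$
where $C$ may now depend on $\varepsilon$. This bound is trivial for $x<x_0$.

Apply it to Step 1 with $n=\ell$. The first bound in (12) gives $p\ge ca^{10}\ge ct^{-5\gamma}$, so the density is admissible for large $t$. The second gives $S\le C+16\ln y$. Then (14) shows that $y$ stays bounded. By (12), for every $n\ge\ell$ there is thus a threshold $x\ge4x_0$ with $S\le Cn$.

*Step 3: optimization.* Define
$$F_t(n)=\sup\{\theta x-S/n:\ x>0,\ p\ge(nt)^{-\kappa}\},\qquad F=\limsup_{n\to\infty}\ \limsup_{t\to\infty}F_t(n).$$
By Step 2, we can fix $\theta$ so large that $F\ge2\theta x_0$. By (14), $F$ is finite.

Thresholds with $\theta x-S/n\ge F/2$ have $x\ge x_0$. By (14), they also have bounded $x$ and $S/n$. Their laws $Q$ are therefore tame, with a common $H$. Fix $h$ from Lemma 2 with $\beta=x_0/2$.

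Round $V$ to multiples of $1/n'$. For fixed $n'$, the levels of probability below $(n't)^{-\kappa}$ contribute $o(1)$ to $\mathbb Ee^{\theta n'V}$ as $t\to\infty$. So for large $t$,
$$\frac1{n'}\ln\mathbb E\,e^{\theta n'V}\le\max\big(F_t(n'),0\big)+\frac{\theta+\ln(Mn'+1)}{n'}.\tag{15}$$

For each $j=1,2,\dots$, make the following choices in order.

1. Take $M$ from Lemma 3 with error $1/j$.
2. Take $n\ge j$ large enough for that lemma, with $\limsup_tF_t(n)>F-1/j$.
3. Take $n'$ large enough for that lemma, and so that the right side of (15) is below $F+1/j$ for all large $t$.
4. Take a large $t\ge j$ and an admissible threshold with $\theta x-S/n>F-1/j$.

For the resulting laws $Q$, equations (10), (13) and (15) give
$$F+o(1)\ \ge\ F+\Delta_h(Q)/h-o(1).$$
Hence $\Delta_h(Q)\to0$, and Lemma 2 gives $\limsup E_QO_0\le x_0/2$. But (13) gives $\liminf E_QO_0\ge x_0$. This contradiction proves the theorem. ∎

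## IV. SUMMARY AND DISCUSSION

The comparison made numerically in [2], at three temperatures and one recording length, has been turned into two exact characterizations of $T_c$. Links condense on hubs for arbitrarily long recordings only at $T_c$. Clustering at moderate mean degree has a positive limit only at $T_c$. The spurious structure described in [5] fades with time at every other temperature.

The two features have different origins. The clustering in Theorem 2 comes from the spatial correlation $|x|^{-1/4}$. The condensation in Theorem 3 comes from slow relaxation, and it occurs even among independent copies of a single signal. Hubs in a brain network can therefore reflect long memory alone, and do not by themselves show that distant regions interact.

The condition $\gamma<1/2$ is the familiar boundary for non-Gaussian fluctuations of quadratic statistics [21]. Dynamic scaling predicts $\gamma\approx0.115$ in two dimensions. In three dimensions, published numerical exponents [22] give $\gamma\approx1.036/2.025\approx0.512$, just outside the range of Theorem 3. Whether condensation occurs there is open.

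The results have limits. Theorem 3 provides a window in every range $[\tau_0,\tau_0^A]$ and a suitable threshold, but it does not cover all windows and thresholds. It proves that the degree moments diverge, but does not give an exact power law. Theorems 2 and 3 concern different ranges of mean degree. Path lengths and assortativity have not been treated.
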